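\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\db}{\bar{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A topological K\"ahler criterion for\\ generalized K\"ahler six-manifolds}
\author{Claude}
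\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a compact generalized K\"ahler six-manifold whose first Betti number is even and nonzero is K\"ahler. No symmetry, curvature or type condition is assumed. The statement fails for pluriclosed threefolds, for $b_1=0$, and in every higher dimension. We also show that a non-K\"ahler generalized K\"ahler six-manifold with a nonconstant holomorphic map to a torus is fibred over a curve by surfaces of class VII. As an application, the torus is the only six-dimensional nilmanifold that carries a generalized K\"ahler structure, invariant or not.
\end{abstract}

\tableofcontents

\section{Introduction}

A generalized K\"ahler structure consists of a Riemannian metric and two orthogonal complex structures $I_\pm$ whose torsion $3$--forms are closed and opposite. Gates, Hull and Ro\v{c}ek \cite{GHR} found this geometry in 1984, and Gualtieri \cite{GuaGK} later described it by a commuting pair of generalized complex structures. In real dimension four, the classification of surfaces shows how far such a manifold can be from a K\"ahler one. A compact surface is K\"ahler exactly when $b_1$ is even \cite{BHPV,Buc}, and a generalized K\"ahler surface with odd $b_1$ is of class VII \cite{Apo,AG}.

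In higher dimensions the known non-K\"ahler examples come from a few sources: compact Lie groups \cite{GuaGK}, solvmanifolds (Fino and Tomassini \cite{FT}) and mapping tori (Brienza and Fino \cite{BF}). Van der Leer Dur\'an \cite{vdLD} pointed out this scarcity and developed a blow-up theory that adds to the list. The question behind it is which manifolds can be generalized K\"ahler without being K\"ahler, and the known restrictions need extra hypotheses. Cavalcanti \cite{CavF} excluded \emph{invariant} structures on nilmanifolds other than tori. Brienza \cite{Bri} studied threefolds with vanishing Bismut--Ricci forms. If one of the two generalized complex structures is symplectic, the manifold is K\"ahler by Chen and Zheng's proof of the Streets--Tian conjecture \cite{CZ}.

Here we obtain restrictions on all compact generalized K\"ahler manifolds of real dimension six. The main result, Theorem \ref{main}, says that \emph{if $b_1$ is even and nonzero, then both $I_+$ and $I_-$ admit K\"ahler metrics}. It depends on Theorem \ref{fib}: \emph{if $I_+$ is not K\"ahler and admits a nonconstant holomorphic map to a complex torus, then it is fibred over a curve by surfaces of class VII}. So the two four-dimensional facts above have counterparts in dimension six. The parity criterion is sharp, since it fails for $S^3\times S^3$ and in every dimension above six. We deduce in Theorem \ref{nil} that \emph{no six-dimensional nilmanifold other than the torus is generalized K\"ahler}, although all of them are generalized complex \cite{CG}. We do not classify the non-K\"ahler examples without maps to tori, which include all those with $b_1\leq 1$.

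The proofs use the form $\int x\wedge y\wedge\omega$ on closed $(1,1)$--forms. It has at most one positive direction, as in the work of Gauduchon \cite{Gau}, Jost and Yau \cite{JY} and Buchdahl \cite{Buc}. Gualtieri's Hodge theory \cite{GuaH} and the theorem of Chen and Zheng give a distinguished $(1,1)$--class on every non-K\"ahler example, and we compare it with classes coming from the second complex structure. If $I_\pm$ commute, these are transverse area forms of a foliation. Otherwise they come from the type change divisor, whose components have split tangent bundle and are therefore on Beauville's list \cite{Bea}.

\medskip
\noindent\textsl{Organization:} Section \ref{s2} collects the generalized geometry we need. Section \ref{s3} studies the intersection form. In Section \ref{s4} we prove the fibration theorem and in Section \ref{s5} the K\"ahler criterion. Section \ref{s6} treats nilmanifolds.

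\section{Generalized geometry}\label{s2}

\subsection{Generalized K\"ahler Hodge theory}

Let $M$ be compact and connected, with a generalized K\"ahler structure $(g,I_\pm,H)$. Thus $dH=0$ and $\pm d^c_\pm\omega_\pm=H$, where $\omega_\pm=gI_\pm$ and $d^c=i(\db-\partial)$. These conditions are preserved if we replace $I_-$ by $-I_-$, or exchange $I_\pm$ and change the sign of $H$. Put $X_\pm:=(M,I_\pm)$, $X:=X_+$ and $\omega:=\omega_+$. Bidegrees refer to $X$, and $\partial\db\omega=0$. We call a complex manifold \textsl{K\"ahler} if it admits some K\"ahler metric.

Set $\ell_\pm:=\{v\pm gv\mid v\in T^{0,1}_\pm M\}$. The generalized complex structures $\J_1,\J_2$ are given by $L_1=\ell_+\oplus\ell_-$ and $L_2=\ell_+\oplus\bar\ell_-$. Their canonical bundles $K_1,K_2\subset\Lambda^\bullet T^*M_\C$ are the lines annihilated by $L_1,L_2$ under the Clifford action. The \textsl{type} of $\J_i$ is the lowest degree occurring in $K_i$. Its parity is constant, and it equals $\dim_\C\ker(I_+-I_-)$ for $\J_1$ and $\dim_\C\ker(I_++I_-)$ for $\J_2$. The tensor $[I_+,I_-]g^{-1}$ defines a holomorphic Poisson structure $\sigma$ on $X$ \cite{Hit}. With a suitable normalization of $\sigma$, local generators $\rho_i$ of $K_i$ satisfy
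\begin{align}\label{product}
\rho_1^T\wedge\rho_2=e^{\sigma}\Omega,
\end{align}
where $T$ is transposition and $\Omega$ is a smooth local generator of $K_X$ (see \cite{GuaGK} and \cite[Section 2.2]{vdLD}).

The bundle of forms is the direct sum of the bundles $U^{a,b}:=\Lambda^a\bar\ell_+\cdot\Lambda^b\bar\ell_-\cdot K_1$. By \cite{GuaH}, the operator $d_H=d+H\wedge$ has four components. Two of them, $\bar\delta_+$ and $\bar\delta_-$, raise $a$ and $b$ respectively. The other two, $\delta_\pm$, are their adjoints up to sign, and all four have the same Laplacian. So the $d_H$--closed sections of $U^{a,b}$ are the harmonic ones, and they compute the cohomology of both $\bar\delta_+$ and $\bar\delta_-$. The complex $(U^{\bullet,0},\bar\delta_+)$ is the Dolbeault complex of a holomorphic structure on $K_1$ over $X$ \cite{GuaGK,Hu}.

\begin{defn}
A \textsl{twisted holomorphic form} on $X$ is a form $u=\sum u_p$, with $u_p\in\Omega^{p,0}$, such that $du=2i\,\partial\omega\wedge u$. We denote the space of these by $\cE(X)=\cE^{ev}\oplus\cE^{odd}$.
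\end{defn}

\noindent Related complexes appear in Cavalcanti's Hodge theory for pluriclosed metrics \cite{CavH}.

\begin{prop}\label{edge}
We have $\chi(\cO_X)=\dim\cE^{ev}-\dim\cE^{odd}$ and $\bigoplus_aH^a(X,K_1)\cong\cE(X_-)$.
\end{prop}

\begin{proof}
The sections of $U^{0,\bullet}$ are the forms annihilated by $\ell_+$, namely the forms $e^{-i\omega}u$ with $u\in\Omega^{\bullet,0}$. Since $H-i\,d\omega=-2i\,\partial\omega$, such a form is $d_H$--closed exactly when $u\in\cE(X)$. Hence $\cE(X)$ is the kernel of $\delta_-+\bar\delta_-$ on $U^{0,\bullet}$, an operator which is self-adjoint up to sign. Its symbol at a covector $\xi$ is the Clifford action of $\frac12(\xi-g^{-1}\xi)$, which in terms of $u$ is
\[
u\mapsto \xi^{1,0}\wedge u-\tfrac12\iota_{g^{-1}\xi}u .
\]
This is homotopic through elliptic symbols to the symbol of $\partial+\partial^*$. So the index from even to odd forms is $\sum(-1)^ph^{0,p}$.

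In the same way, the closed sections of $U^{\bullet,0}$ are the forms $e^{i\omega_-}u^T$ with $u\in\cE(X_-)$. They compute the cohomology of $K_1$ on $X$.
\end{proof}

If $u$ is twisted holomorphic and $u_0=1$, then $\omega-\Im u_2$ is closed. We will combine this with the following result. Its authors credit the three-dimensional case, which is all we need, to Ren and Tang.

\begin{thm}[{\cite[Corollary 2]{CZ}}]\label{ST}
A compact complex manifold carrying a closed real $2$--form with positive definite $(1,1)$--part is K\"ahler.
\end{thm}

\subsection{Dimension six}

From now on $\dim_\R M=6$. The types of $\J_1$ and $\J_2$ add up to $1$ where $\sigma\neq0$ and to $3$ where $\sigma=0$. Changing the sign of $I_-$ if necessary, we assume that $\J_1$ has even type. Let $s:K_1\to\cO_X$ take a form to its component of degree zero. The quotient $L_1/\ell_+$ is a holomorphic Lie algebroid on $X$, whose anchor is induced by the projection to $T^{1,0}X$ \cite{GuaGK}.

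\begin{lem}\label{sec}
The map $s$ is holomorphic, and the image of the anchor preserves its zero set. On $\{s\neq0\}$ there is a closed real $2$--form $\varpi$ with $\varpi^{1,1}=\omega$.
\end{lem}

\begin{proof}
Let $\rho$ be a local generator of $K_1$. Integrability gives $l\cdot d_H\rho=\lambda(l)\rho$ for $l=v+\xi\in L_1$, and $\lambda=0$ only if $d_H\rho=0$. In degree zero this reads $v(\rho_0)=\lambda(l)\rho_0$. For $l\in\ell_+$ it says that $s$ is holomorphic, and for general $l$ it gives the invariance of the zero set. Where $s\ne0$ we normalize $\rho_0=1$. Then $\lambda=0$, so $\rho=e^{-i\omega}(1+u_2)$ is closed, and we take $\varpi=\omega-\Im u_2$.
\end{proof}

If $X$ is not K\"ahler, then $s$ has zeros by Theorem \ref{ST}. This leaves two cases.

In the \textsl{commuting case}, $s$ vanishes identically. Then $TX=\cF\oplus\cG$, where $\cF=\ker(I_+-I_-)$ has rank two and $\cG=\ker(I_++I_-)$ has rank one. By \cite{AG}, both summands are holomorphic and integrable, they are orthogonal, and $\omega$ is closed along their leaves. We use local product coordinates in which $\cF=\ker dw$ and $\cG=\langle\partial_w\rangle$. Then $\partial\omega$ is divisible by $dw$ and $\db\omega$ is divisible by $d\bar w$.

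In the \textsl{type change case}, $s$ vanishes on a nonzero divisor $D$, possibly singular and non-reduced, and $K_1\cong\cO(-D)$. Let $Z$ be the set where $\J_2$ has type three. It is disjoint from $D$. Regard $\sigma$ as a $1$--form with values in $K_X^{-1}$. The degree one part of (\ref{product}) shows that $\nu:=\sigma/s$ is holomorphic with zero set $Z$. Its kernel is a foliation $\cF$. On $X\setminus Z$ this is the symplectic foliation of $\J_2$, and its conormal bundle is $K_X(D)$.

\begin{lem}\label{local}
Near each point of $D$ there are holomorphic coordinates $(x,y,w)$ in which $\cF=\ker dw$ and the support of $D$ is the product of a curve in the $(x,y)$--plane with the $w$--axis. The normalization of each component of $D$ is a smooth surface with split tangent bundle.
\end{lem}

\begin{proof}
Along $D$ we have $\cF=\ker(I_+-I_-)$, while the image of the anchor is the complementary line $\ker(I_++I_-)$. So there is a local holomorphic vector field which is transverse to $\cF$ and preserves $D$. Let $w$ be a submersion defining $\cF$, and rescale the field so that it takes the value $1$ on $dw$. Its flow gives the coordinates. The normalization is locally a product of smooth curves, and its tangent bundle is the sum of $\ker dw$ and the image of the anchor.
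\end{proof}

We recall some facts about a compact non-K\"ahler surface $F$ \cite{BHPV}. It contains only finitely many rational curves. If its Kodaira dimension is non-negative, it is elliptic and its holomorphic vector fields are tangent to the fibres. Otherwise it is of class VII. Then $b_1=1$, $h^{1,0}=h^{2,0}=0$, $\chi(\cO_F)=0$, and $H^1(F,\C)\to H^1(F,\cO_F)$ is an isomorphism. We also need two less standard facts.

\begin{prop}[\cite{Gau,Bea,AG}]\label{surf}
Let $F$ be a compact non-K\"ahler surface.
\begin{itemize}
\item[i)] For a pluriclosed metric $\omega$ on $F$, the form $d^c\omega$ is not exact.
\item[ii)] If $TF$ is a sum of two line bundles, then $F$ is a Hopf surface with diagonal deck group or an Inoue surface of type $S_M$. In particular $F$ is of class VII, and each summand has a flat connection with non-unitary monodromy.
\end{itemize}
\end{prop}

\noindent Consequently, \textsl{if a holomorphic $1$--form on $X$ restricts nontrivially to a component of $D$, then the normalization of that component is K\"ahler}.

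\section{An intersection form}\label{s3}

Throughout this section $X$ is not K\"ahler, and $r:=\dim H^0(X,\Omega^1)$. We work in $H^{1,1}_{BC}(X,\R)$, the space of closed real $(1,1)$--forms modulo $dd^c$--exact ones. Since $dd^c\omega=0$, the formula
\[
q(x,y):=\int_Xx\wedge y\wedge\omega,\qquad q(x):=q(x,x),
\]
defines a symmetric form on this space.

The operator $\phi\mapsto\mathrm{tr}_\omega dd^c\phi$ has index zero. By the maximum principle its image is complementary to the constants. So every class $x$ has a representative of constant trace, and we call this constant $\deg x$. A nonzero semipositive form has positive degree, again by the maximum principle. Classes of degree zero have primitive representatives, so $q$ is negative definite on $\ker(\deg)$. Any subspace on which $q\geq0$ is therefore at most one-dimensional, which gives the following.

\begin{lem}\label{HI}
If $x,y$ are nonzero classes with $q(x)\geq0$, $q(y)\geq0$ and $q(x,y)=0$, then they are proportional and $q(x)=q(y)=0$.
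\end{lem}

\begin{rem}\label{HI2}
The same argument applies on a compact surface with a pluriclosed metric $\omega$. There a class $x$ with $\int x\wedge\omega=\int x^2=0$ vanishes.
\end{rem}

If $\eta\in\Omega^{1,0}$ satisfies $\partial\db\eta=0$, then integrating $\partial\db(\eta\wedge\bar\eta)\wedge\omega$ gives
\begin{align}\label{ident}
q(\Re\db\eta)+q(\Im\db\eta)=\int_X\partial\eta\wedge\overline{\partial\eta}\wedge\omega\ \geq 0,
\end{align}
and the right side vanishes only if $\partial\eta=0$. In particular holomorphic $1$--forms are closed. Holomorphic $2$--forms $\beta$ are closed too, since $\int d\beta\wedge d\bar\beta=0$. Define
\[
\cA:=\{\eta\in\Omega^{1,0}\mid\partial\db\eta=0\}/\partial C^\infty(X,\C).
\]

\begin{prop}\label{eta}
We have $\cA=H^0(X,\Omega^1)\oplus\C\eta_0$, where $\deg\db\eta_0\neq0$.
\end{prop}

\begin{proof}
Holomorphic forms inject into $\cA$. If $\deg\db\eta=0$, we can make $\db\eta$ primitive by adding some $\partial\phi$ to $\eta$, and then (\ref{ident}) forces $\db\eta=0$. So $H^0(X,\Omega^1)$ is the kernel of $\deg\db$. This part of the argument is known for astheno-K\"ahler manifolds \cite{CR}. It remains to show that $\cA\neq H^0(X,\Omega^1)$.

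By Theorem \ref{ST}, every twisted holomorphic form has $u_0=0$, so $\dim\cE^{ev}=h^{2,0}$. Let $k$ be the rank of
\begin{align}\label{map}
H^0(X,\Omega^1)\to H^1(X,K_X)=H^2(X,\cO)^*,\qquad\alpha\mapsto[\partial\omega\wedge\alpha].
\end{align}
Then $\dim\cE^{odd}=h^{3,0}+r-k$, and Proposition \ref{edge} becomes
\begin{align}\label{count}
1-h^{0,1}+h^{0,2}=h^{2,0}-r+k.
\end{align}
Suppose $\cA=H^0(X,\Omega^1)$. Then $h^{0,1}=r$, and no nonzero holomorphic $2$--form is $\partial$--exact. So the conjugates of holomorphic $2$--forms inject into $H^2(X,\cO)$. By Stokes' theorem they are annihilated by the image of (\ref{map}). Hence $k\leq h^{0,2}-h^{2,0}$, contradicting (\ref{count}).
\end{proof}

Let $P$ be the real span of the classes of $\Re\db\eta_0$ and $\Im\db\eta_0$. It is nonzero and independent of the choice of $\eta_0$. If a real $(1,1)$--form equals $d\xi$ with $\xi$ real, then $\partial\xi^{1,0}=0$ and $d\xi=2\Re\db\xi^{1,0}$, so its class lies in $P$. Let $H_0\subset H^1(M,\R)$ be the $2r$--dimensional space of real parts of holomorphic $1$--forms.

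\begin{lem}\label{betti}
The functional $a\mapsto\deg d^ca$ on $H^1(M,\R)$ has kernel $H_0$, so $b_1\in\{2r,2r+1\}$. The number $b_1$ is odd if and only if $\partial\eta_0=0$ and $\dim P=1$. In that case every form with class in $P$ equals $d\eta$ for some $\eta\in\Omega^{1,0}$.
\end{lem}

\begin{proof}
For a closed real $1$--form $a$ we have $\partial a^{1,0}=0$ and $d^ca=2i\,\db a^{1,0}$. If $\deg d^ca=0$, then $a^{1,0}=\alpha+\partial\phi$ with $\alpha$ holomorphic. As $a$ is closed, $\Im\phi$ is constant and $[a]\in H_0$. If $\deg d^ca\ne0$, we may take $\eta_0=a^{1,0}$, and then $P=\R[d^ca]$.

Conversely, suppose $\partial\eta_0=0$ and $P=\R[x]$. Then $x=d\eta$ with $\eta=c\eta_0+\partial\phi$ for suitable $c$ and $\phi$. The form $a=\Im\eta$ is closed and $d^ca=x$, so $b_1$ is odd.
\end{proof}

\begin{lem}\label{key}
If $x\neq0$, $q(x)\geq0$ and $q(x,P)=0$, then $P=\R x$ and $b_1$ is odd.
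\end{lem}

\begin{proof}
By Lemma \ref{HI}, $q\leq0$ on $P$, with equality only on multiples of $x$. Now apply (\ref{ident}) to $\eta_0$ and use Lemma \ref{betti}.
\end{proof}

We will often apply this with $x=i\alpha\wedge\bar\alpha$ for a holomorphic $1$--form $\alpha$.

\begin{lem}\label{two}
Let $\alpha\ne0$ be a holomorphic $1$--form and let $\eta\in\Omega^{1,0}$ satisfy $d\eta=\bar\alpha\wedge\alpha$. Then $\alpha\wedge\eta$ is a nonzero holomorphic $2$--form.
\end{lem}

\begin{proof}
Locally $\alpha=dz$ and $\eta=\bar z\,dz+d\zeta$ with $z,\zeta$ holomorphic functions, so $\alpha\wedge\eta$ is holomorphic. Suppose it vanishes. Then $d\zeta=k\,dz$ and $dk=m\,dz$ with $k,m$ meromorphic. The function $m$ is globally defined and $dm\wedge\alpha=0$.

If $m$ is constant, then $\eta/\alpha=\bar z+k$ is a nonconstant pluriharmonic function on $X$, which is impossible. Otherwise, resolve the indeterminacy of $m$ and take the Stein factorization. This gives a fibration over a compact curve $C$ from which $\alpha$ is pulled back. Away from finitely many points of $C$, the form $\eta$ descends as well. Its integral over a small loop around such a point tends to zero, because a fixed multiple of the loop lifts to a small loop upstairs, where $\eta$ is smooth. Stokes' theorem now gives $\int_C\bar\alpha\wedge\alpha=0$, a contradiction.
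\end{proof}

\section{Maps to complex tori}\label{s4}

\begin{thm}\label{fib}
Let $M$ be a compact generalized K\"ahler six-manifold such that $X=(M,I_+)$ is not K\"ahler. Let $f:X\to Y$ be the Stein factorization of a nonconstant holomorphic map to a complex torus. Then $Y$ is a curve and the smooth fibres of $f$ are of class VII.
\end{thm}

We begin with some reductions. Let $Y^0\subset Y$ be a smooth dense Zariski open set over which $f$ is a submersion, and put $X^0:=f^{-1}(Y^0)$. We shrink $Y^0$ when needed, and $F$ always denotes a fibre over $Y^0$.

The space $Y$ is K\"ahler, being finite over a subvariety of a torus. Suppose $F$ is a point or a curve of genus different from one. In the second case $K_X$ or $K_X^{-1}$ is ample on $F$, so in both cases $f$ is bimeromorphic to a projective morphism. Then $X$ lies in Fujiki's class $\mathcal C$. A pluriclosed manifold in this class is K\"ahler, by Chiose's theorem \cite{Chi}. So it remains to exclude three possibilities:
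\begin{itemize}
\item[a)] $F$ is an elliptic curve;
\item[b)] $F$ is a K\"ahler surface;
\item[c)] $F$ is a non-K\"ahler surface of non-negative Kodaira dimension.
\end{itemize}

When $Y$ is a curve, we fix a nonzero holomorphic $1$--form $\alpha$ pulled back from $Y$. The class $[F]$ is a positive multiple of $[i\alpha\wedge\bar\alpha]$, and $q([F])=0$. In case b), the form $\db\eta_0|_F$ is $\partial\db$--exact, so $q([F],P)=0$. Lemmas \ref{betti}--\ref{two} then give $P=\R[F]$ and a form $\eta\in\Omega^{1,0}$ with
\begin{align}\label{caseb}
d\eta=\bar\alpha\wedge\alpha,\qquad\alpha\wedge\eta\neq0 .
\end{align}
After shrinking $Y^0$, each restriction $\eta|_F$ is a nonzero holomorphic form.

\subsection{The commuting case}

\begin{lem}\label{transv}
\begin{itemize}
\item[i)] Let $\tau\ne0$ be a closed semipositive form on $X$ which is locally a multiple of $i\,dw\wedge d\bar w$. Then $P=\R[\tau]$ and $b_1$ is odd. In particular $\tau$ is exact.
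\item[ii)] Every holomorphic $1$--form vanishes on $\cG$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\tau^2=0$ and $\tau\wedge d\omega=0$. So $q(\tau)=q(\tau,P)=0$, and i) follows from Lemmas \ref{key} and \ref{betti}.

For ii), let $\gamma$ be the $\cG^*$--component of a holomorphic $1$--form. It is holomorphic, hence closed. If $\gamma\ne0$, then i) gives $\xi\in\Omega^{1,0}$ with $d\xi=\bar\gamma\wedge\gamma$. The $\cF^*$--component of $\xi$ is holomorphic, hence closed, and we subtract it. Then $\gamma\wedge\xi=0$, contradicting Lemma \ref{two}.
\end{proof}

By ii), the map $f$ does not depend on $w$ in a product chart. So $X^0$ meets each plaque of $\cF$ in the complement of a proper analytic subset, which is connected. This gives an \textsl{extension principle}: a form or connection on $X^0$ whose local coefficients depend only on $w$ extends over $X$.

\begin{proof}[Proof of Theorem \ref{fib} in the commuting case]
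In case a), the foliation $\cF$ is transverse to the fibres, and its holonomy identifies nearby fibres biholomorphically. So the flat area forms of total area one define a closed form $\tau$ on $X^0$, which extends over $X$. It is exact by Lemma \ref{transv}, yet its integral over $F$ is one.

If $Y$ is a curve, then $TF=(\cF\cap TF)\oplus\cG|_F$. So case c) is excluded by Proposition \ref{surf}.

In case b) we again construct a form $\tau$. Put $\phi=\log|\partial_w|^2$, so that the Chern form $c$ of $\cG$ is a constant multiple of $\partial\db\phi$. Write $\db\phi=\theta+\phi_{\bar w}d\bar w$. The $(0,1)$--form $\theta$ is globally defined, because $\phi$ is well defined up to functions of $w$. Since $\db\omega$ is divisible by $d\bar w$ and $\partial\eta=0$,
\[
\int_X\partial\db\phi\wedge\eta\wedge\db\omega=\int_X\partial\theta\wedge\eta\wedge\db\omega=\int_X\partial(\theta\wedge\eta\wedge\db\omega)=0 .
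\]
Integrating by parts gives $q(c,P)=0$, that is, $\int_Fc\wedge\omega=0$. Also $\int_Fc^2=0$ by Bott's vanishing theorem, since $\cG|_F$ is the normal bundle of a regular foliation. By Remark \ref{HI2}, $\cG|_F$ has a flat metric, unique up to scale.

The $\cG^*$--component of $\eta$ is holomorphic by (\ref{caseb}), hence zero. We can therefore normalize the flat metrics to obtain a smooth form $\tau=e^\psi i\,dw\wedge d\bar w$ on $X^0$ with
\begin{align}\label{norm}
\int_F\tau\wedge i\eta\wedge\bar\eta=1
\end{align}
for all $F$. Choose product coordinates $(z,x,w)$ with $z$ pulled back from $Y$. The function $\psi$ is pluriharmonic on each fibre, so the identity $\int_F\partial\db\tau=0$ gives $\psi_x=0$. It follows that $\psi_z$ is a well-defined pluriharmonic function on all of $F$, hence a constant. Differentiating (\ref{norm}) in $z$ shows that this constant is zero; the term $d(\eta\wedge\bar\eta)$ does not contribute, being divisible by $dz\wedge d\bar z$.

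So $\psi$ depends only on $w$, and $\tau$ extends to a closed form on $X$. Lemma \ref{transv} gives $\R[\tau]=P=\R[F]$. Then $\int_F\tau\wedge\omega=q(\tau,[F])=0$, which is impossible.
\end{proof}

\subsection{The type change case}

\begin{lem}\label{kod}
In the type change case $X$ has Kodaira dimension $-\infty$, and $\sigma$ pairs to zero with every holomorphic $2$--form.
\end{lem}

\begin{proof}
The pairing is a holomorphic function vanishing on $D$, hence zero. Suppose $K_X^m$ has a nonzero section. On a smooth generically finite cover it has an $m$--th root, whose contraction with $\sigma$ is a nonzero holomorphic $1$--form. This form is closed, by (\ref{ident}) for the pull-back of $\omega$. Near $D$ it equals $k\,dw$, where $k^m$ is a holomorphic function vanishing on $D$. Closedness makes $k^m$ a function of $w$ alone, so $k=0$ by Lemma \ref{local}, a contradiction.
\end{proof}

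\begin{lem}\label{period}
Let $V$ be a holomorphic vector field on a compact connected complex manifold $N$. Suppose that for a set of points $p$ of positive measure, $V(p)\ne0$ and $\exp(tV)p=p$ for some $t\in\C^*$. Then near a general point of any hypersurface on which $V$ vanishes, there are coordinates in which $V=\lambda x\partial_x$ with $\lambda\in\C^*$.
\end{lem}

\begin{proof}
The analytic set $\{(t,p)\mid\exp(tV)p=p\}\subset\C\times N$ has countably many components. So one of them, $\Gamma$, projects to a set of positive measure and lies in neither $\{t=0\}$ nor $\{V=0\}$. In coordinates $\exp(tV)p-p=tV(p)+O(|t|^2|V(p)|)$, so $|t|$ is bounded away from zero on $\Gamma$. As $t$ is proper, $|1/t|$ attains a maximum on $\Gamma$, and $t$ is a constant $t_0$ there. Hence $\exp(t_0V)$ is the identity. Now linearize the resulting circle action at a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fib} in the type change case]
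For a holomorphic $1$--form $\alpha$, the vector field $V=\sigma(\alpha)$ vanishes on $D$. It is tangent to the fibres of $f$ by Lemma \ref{kod}.

In case a), there are two holomorphic $1$--forms with nonzero wedge product, so we can choose $V\ne0$. Its general orbit is an elliptic curve. This contradicts Lemma \ref{period}, which shows that the orbits near $D$ are not closed.

Now let $Y$ be a curve. Call an irreducible subvariety \textsl{horizontal} if it maps onto $Y$. If $V=0$, then $\sigma$ and $\cF$ are tangent to the fibres, and the components of $D$ are horizontal by Lemma \ref{local}. So $K_F^{-1}$ has a nonzero section with zeros, and we are not in case c). If $V\neq0$ in case c), then its general orbit is again an elliptic curve, and we conclude as before.

It remains to treat case b). The form $i\alpha\wedge\bar\alpha$ is exact. A horizontal component of $D$ would have K\"ahler normalization, so there is none, and hence $V\neq0$. The set $Z$ has no horizontal component either: otherwise one of the exact forms $i\alpha\wedge\bar\alpha$ and $i\alpha\wedge\bar\alpha\wedge\varpi$ would have positive integral over it. After shrinking $Y^0$, we may assume that $\sigma$ and $\alpha$ have no zeros on $X^0$ and that $V|_F\neq0$. By Lemma \ref{kod} applied to $\alpha\wedge\eta$, we have $\eta(V)=0$.

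We claim that $F$ is not birationally ruled. If it were, $\eta|_F$ would come from the base of the ruling, so $V$ would be tangent to a general rational fibre $R$. Then $R$ would lie in a leaf of $\cF$. Near $R$ the bundle $K_X$ is the conormal bundle of $\cF$, which is flat along leaves. This contradicts $K_X\cdot R=-2$.

On a compact K\"ahler manifold that is not uniruled, a nonzero holomorphic vector field pairs nontrivially with some holomorphic $1$--form \cite{Fuj}. So $F$ has a holomorphic $1$--form $\gamma$ with $\gamma(V)=1$. Let $\Omega$ be the meromorphic $3$--form on $X$ defined by $\iota_V\Omega=\eta\wedge\alpha$. It is holomorphic on $X^0$, and along $F$ it equals $\Omega_F\wedge\alpha$ with $\Omega_F=\gamma\wedge\eta|_F$. We will show that the function
\[
A:=\int_F\Omega_F\wedge\overline{\Omega_F}
\]
is constant on $Y^0$.

First, $A$ is bounded below. Since $\iota_V\Omega_F=\eta|_F$, we have $\int_Fi\eta\wedge\bar\eta\wedge\omega\leq CA\sup_X|V|^2$ for a numerical constant $C$. Moreover
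\[
\partial\db(\eta\wedge\bar\eta\wedge\omega)=\alpha\wedge\bar\alpha\wedge(\bar\eta\wedge\partial\omega-\eta\wedge\db\omega),
\]
and the last factor integrates to zero over $F$ by Stokes' theorem. So $f_*(i\eta\wedge\bar\eta\wedge\omega)$ is a harmonic distribution on $Y$, hence a positive constant.

Second, $-\log A$ is subharmonic. The class $[\eta|_F]$ is flat for the Gauss--Manin connection, because $\eta-\bar z\,dz$ is closed where $\alpha=dz$. So $[\Omega_F]$ is a holomorphic section of the flat bundle $[\eta]\wedge H^1(F,\C)$, on which $\langle u,v\rangle=\int_Fu\wedge\bar v$ is a flat Hermitian form. This form is negative semidefinite on $[\eta]\wedge H^{0,1}(F)$. The space $[\eta]\wedge H^{1,0}(F)$ is a line, since a holomorphic $1$--form annihilating $V$ has zero wedge product with $\eta|_F$. So the form has exactly one positive direction. For $v=[\Omega_F]$ and $v'=\partial_zv$, the reversed Cauchy--Schwarz inequality gives
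\[
\partial_z\partial_{\bar z}\log A=\frac{\langle v',v'\rangle\langle v,v\rangle-|\langle v',v\rangle|^2}{\langle v,v\rangle^2}\leq0 .
\]

A subharmonic function on $Y^0$ that is bounded above is constant. So $A$ is constant, and the meromorphic form $\Omega$ is square integrable. It is therefore holomorphic, contradicting Lemma \ref{kod}.
\end{proof}

\begin{cor}\label{noforms}
In the situation of Theorem \ref{fib}, all holomorphic $1$--forms come from $Y$, there are no nonzero holomorphic $2$-- or $3$--forms, $H$ is not exact, and $\cE(X)=0$.
\end{cor}

\begin{proof}
The first two claims hold because $h^{1,0}(F)=h^{2,0}(F)=0$. By Proposition \ref{surf}, $H|_F$ is not exact. Finally, suppose $du_3=2i\,\partial\omega\wedge u_1$ with $u_1\neq0$ holomorphic. Near a general fibre write $u_3=u_1\wedge b$. Then $db|_F=2i\,\partial\omega|_F$, which would make $H|_F$ exact.
\end{proof}

\section{The first Betti number}\label{s5}

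\begin{thm}\label{main}
Let $M$ be a compact connected generalized K\"ahler six-manifold. If $b_1(M)$ is even and nonzero, then $(M,I_+)$ and $(M,I_-)$ are K\"ahler and $H$ is exact.
\end{thm}

Exactness of $H$ follows from the $dd^c$--lemma once $X$ is K\"ahler, and by symmetry it suffices to treat $X=X_+$. Suppose that $X$ is not K\"ahler. Lemma \ref{betti} gives $H^1(M,\R)=H_0$, so integrating holomorphic $1$--forms defines a nonconstant map to a torus. By Theorem \ref{fib} we obtain a fibration $f:X\to Y$ over a curve of genus $r\ge1$ with class VII fibres. We derive a contradiction in each of the two cases.

\subsection{A flat connection}

\begin{proof}[Proof of Theorem \ref{main} in the commuting case]
By Proposition \ref{surf}, $\cG|_F$ has a flat connection with non-unitary monodromy. It is the only holomorphic connection on $\cG|_F$, as $h^{1,0}(F)=0$. Grauert's base change theorem, applied to the relative Atiyah sequence, shows that it depends holomorphically on $F$.

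Use these connections in the direction of $\cG$, and the Bott connection in the directions of $\cF$. This defines a holomorphic connection on $\cG|_{X^0}$, with connection form $k\,dw$ in the frame $\partial_w$. Its curvature is a holomorphic $2$--form on $X^0$, which vanishes because the fibres have no holomorphic $1$-- or $2$--forms. So $k$ depends only on $w$, and by the extension principle $\cG$ is flat on all of $X$.

The logarithm of the modulus of its monodromy is a class in $H^1(M,\R)$ that restricts nontrivially to $F$. But every class in $H_0$ restricts to zero.
\end{proof}

\subsection{The type change divisor and the singular fibres}

Assume that we are in the type change case. By Corollary \ref{noforms}, $H$ is not exact, so $X_-$ is not K\"ahler either. The preceding discussion then applies to $X_-$ and gives $\cE(X_-)=0$. By Proposition \ref{edge}, the bundle $K_1=\cO(-D)$ has no cohomology on $X$. Thus
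\begin{align}\label{lef}
H^a(X,\cO_X)\cong H^a(D,\cO_D)\qquad\text{for all }a.
\end{align}
In particular $D$ is connected. It has a horizontal component, since otherwise $f^*H^1(Y,\cO_Y)$ would restrict to zero on it.

\begin{lem}\label{unique}
Each fibre of $f$ has exactly one irreducible component that meets $D$.
\end{lem}

\begin{proof}
Put $V=\sigma(\alpha)$ as before, and write $D_F=D|_F$ for a general fibre $F$. If $V\neq0$, then $\nu$ maps $K_F(D_F)$ injectively to $\Omega^1_F$. By Serre duality,
\begin{align}\label{h2}
V\neq0\quad\Longrightarrow\quad H^2(F,\cO(-D_F))=0 .
\end{align}

\textsl{Step 1.} Suppose that on some component $S$ of $D$, the map $f$ is not constant along the leaves of $\cF$. Near a general point of $S=\{x=0\}$ we then have $V=x^mV'$ with $V'$ transverse to $S$. The field $V$ is complete on the leaf of its own foliation through that point, and has a zero of order $m$ there. The only Riemann surface with a nonzero complete vector field having a multiple zero is $\mathbb P^1$. As $F$ has finitely many rational curves, $m=1$.

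The trace of the linearization of $V$ is a holomorphic function on $S$, hence a nonzero constant. In terms of a local equation $s$ of $D$, this trace is $(\sigma/s)(\alpha,ds)$. So $\alpha$ and $ds$ are independent at every point of $S$. Since $D$ is connected, $D=S$ is smooth and reduced. Moreover $f|_D$ is a submersion and $Y$ has genus one.

The proof of Proposition \ref{eta} shows that $h^{0,1}(X)=r+1=2$, because $\partial\eta_0$ is a holomorphic $2$--form and hence zero. So $h^1(\cO_D)=2$ by (\ref{lef}), and the components of $D_F$ are not rational. On the other hand, (\ref{h2}) gives $h^1(\cO_{D_F})\leq h^1(\cO_F)=1$. Hence all fibres of $f|_D$ are connected. As $f$ is a submersion along $D$, the lemma follows in this case.

From now on we assume that $f|_D$ is constant along the leaves. In the coordinates of Lemma \ref{local}, the branches of $D$ share the $w$--axis. So on the support of $D$, the map $f$ is locally a single function $\tilde w$ of $w$. These functions glue to a first integral $\tilde w$ of $\cF$ near $D$, with values in $Y$. It is nonconstant, and by connectedness all components of $D$ are horizontal.

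\textsl{Step 2.} We show that $V=0$. Suppose not. The curve $D_F$ lies in leaves of $\cF$, so the conormal bundle $K_X(D)$ has degree zero on its components. Riemann--Roch gives $\chi(F,\cO(-D_F))=0$, and with (\ref{h2}) we get $H^1(F,\cO(-D_F))=0$. So $H^1(F,\cO)=H^1(F,\C)$ injects into $H^1(\cO_{D_F})$. Hence $D_F$ contains a loop that is nonzero in $H_1(F,\R)$.

The function $\tilde w|_F$ is a nonconstant first integral of $V$ near $D_F$, and it is constant on $D_F$. After blowing up, this level set has normal crossings. A nearby level set then consists of finite covers of its smooth part, joined by annuli at the nodes. Every path lifts, starting from any of the finitely many points over its initial point. So a positive multiple of our loop is homotopic to a loop in the nearby level set.

The field $V$ has no zeros on these nearby level sets. Therefore a set of points of positive measure in $F$ lies on orbits that are not simply connected. By Lemma \ref{period}, $V|_F=\lambda x\partial_x$ near a general point of $D_F$. This forces $\tilde w|_F$ to be constant, a contradiction.

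\textsl{Step 3.} Now $\sigma$ is tangent to $F$, and it defines an anticanonical divisor with support $(D\cup Z)\cap F$. This divisor has at most $1+h^1(F,K_F)=2$ connected components. The set $Z\cap F$ is not empty: otherwise $F$ would be a symplectic leaf of $\J_2$, and $H|_F$ would be exact. So $D_F$ is connected. By Stein factorization, every fibre of $D\to Y$ is connected. Near $D$ the map $f$ is a function of $w$, so the support of each fibre is smooth there, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the type change case]
Since $\partial\eta_0=0$ and $b_1$ is even, Lemma \ref{betti} shows that $P$ is a plane of classes of exact forms. Choose $e\in P\setminus\{0\}$ with $q(e,[F])=0$. A horizontal component of $D$ has K\"ahler normalization, so $[F]$ is not exact and is not proportional to $e$. Lemma \ref{HI} gives
\begin{align}\label{neg}
q(e)<0 .
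\end{align}

We next represent $e$ by a divisor contained in fibres. Write $e=d\xi$ with $\xi$ real, so that $\db\xi^{0,1}=0$. By Remark \ref{HI2}, $e|_F$ is $dd^c$--exact. This means that the class of $\xi^{0,1}$ in $H^1(F,\cO)=H^1(F,\C)$ is real. It depends holomorphically on $F$, so it is locally constant. After rescaling $e$ we may assume that it is integral.

The line bundle defined by $\db+2\pi i\,\xi^{0,1}$ has Chern class $-e$ and is trivial on every $F$. Its direct image has rank one, so it is given by a divisor supported in fibres. By Lemma \ref{unique}, we can subtract multiples of whole fibres and write
\[
e=b[F]+\sum b_j[F_j],
\]
where the surfaces $F_j$ are disjoint from $D$. The closed form $\varpi$ of Lemma \ref{sec} is defined near $F_j$, so
\[
q(e,[F_j])=\int_{F_j}e\wedge\omega=\int_{F_j}d\xi\wedge\varpi=0 .
\]
Together with $q(e,[F])=0$ this gives $q(e)=0$, contradicting (\ref{neg}).
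\end{proof}

\begin{cor}
Let $M$ be a compact generalized K\"ahler six-manifold with $b_1(M)$ even. If some finite cover of $M$ has positive first Betti number, then $X_\pm$ are K\"ahler.
\end{cor}

\begin{proof}
We may take the cover to be Galois. If $X$ is not K\"ahler, then neither is the cover, whose first Betti number is therefore odd. The functional of Lemma \ref{betti} on the cover is nonzero and invariant under the deck group. So it is nonzero on $H^1(M,\R)$, and $b_1(M)$ is odd.
\end{proof}

\begin{rem}
No hypothesis of Theorem \ref{main} can be dropped. The group $S^3\times S^3$ and its blow-up along a maximal torus \cite{vdLD} are non-K\"ahler with $b_1=0$. Products of the standard Hopf surface with a curve realize every odd $b_1$. The groups $S^3\times S^3\times T^{2k}$ give counterexamples in all higher dimensions. Finally, there are non-K\"ahler pluriclosed threefolds with $b_1=4$ \cite{FPS}, so the second complex structure is needed.
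\end{rem}

\section{An application: nilmanifolds}\label{s6}

When $b_1$ is odd, Theorem \ref{fib} restricts the cup product. Let $\cK$ be the kernel of $\Lambda^2H^1(M,\R)\to H^2(M,\R)$.

\begin{prop}\label{cup}
Let $M$ be a compact generalized K\"ahler six-manifold. If $b_1=3$, then $\cK=0$. If $b_1=5$, then $\dim\cK\neq1$.
\end{prop}

\begin{proof}
Suppose the statement fails. The manifold $X$ is not K\"ahler, and $r$ is $1$ or $2$. If $r=2$, a basis $\alpha_1,\alpha_2$ of holomorphic $1$--forms has $\alpha_1\wedge\alpha_2\ne0$, since otherwise $\dim\cK\geq2$. By Lemma \ref{betti} and (\ref{ident}) we have $H^1(M,\R)=H_0\oplus\R a$ and $P=\R[d^ca]$, and $q$ vanishes on $P$. All elements of $\cA$ are $\partial$--closed. So if the $(2,0)$--part of an exact form is holomorphic, it is zero.

Let $\kappa=\kappa_0+a\wedge\Re\alpha\in\cK$, with $\kappa_0\in\Lambda^2H_0$ and $\alpha$ holomorphic. Suppose $\alpha\neq0$. The integral of $\kappa\wedge\Im\alpha\wedge d^c\omega$ vanishes, and holomorphic and antiholomorphic $1$--forms are $d^c$--closed. Integrating by parts gives $q(i\alpha\wedge\bar\alpha,P)=0$. Lemmas \ref{key} and \ref{betti} yield $\eta$ with $d\eta=\bar\alpha\wedge\alpha$. Modulo $H_0$, the class $a$ is a nonzero multiple of $[\Re\eta]$. With this representative, the $(2,0)$--part of $\kappa$ is a nonzero multiple of $\alpha\wedge(\eta+\alpha')$ for some holomorphic $\alpha'$. By Lemma \ref{two} it is holomorphic and nonzero, a contradiction.

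Thus $\cK\subset\Lambda^2H_0$, and the $(2,0)$--parts of its elements vanish. A nonzero element of $\cK$ is an exact form $i\sum h_{jk}\alpha_j\wedge\bar\alpha_k$ with $h$ Hermitian. Its class lies in $P$, where $q=0$, so $h$ has rank one. Hence $\cK$ is spanned by $i\alpha\wedge\bar\alpha$ for some holomorphic $\alpha\ne0$.

As $\cK$ is defined over $\mathbb Q$, so is the plane spanned by $\Re\alpha$ and $\Im\alpha$. The periods of $\alpha$ therefore form a lattice, and $X$ maps onto an elliptic curve. By Corollary \ref{noforms}, $X$ has no nonzero holomorphic $2$--form. But $[i\alpha\wedge\bar\alpha]\in P$, so Lemmas \ref{betti} and \ref{two} produce one.
\end{proof}

\begin{thm}\label{nil}
A six-dimensional nilmanifold admits a generalized K\"ahler structure, for some closed $3$--form $H$, if and only if it is a torus.
\end{thm}

\begin{proof}
A nilmanifold other than the torus has $2\leq b_1\leq5$ and is not K\"ahler \cite{BG}. So Theorem \ref{main} excludes $b_1=2$ and $b_1=4$. By Nomizu's theorem \cite{Nom}, the cohomology is computed by invariant forms. Nilpotency gives an invariant $1$--form whose differential is a nonzero element of $\Lambda^2H^1$, so $\cK\neq0$. If $b_1=5$, this differential spans $\cK$. Proposition \ref{cup} now excludes $b_1=3$ and $b_1=5$.
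\end{proof}

\noindent For example, the product of a primary Kodaira surface with an elliptic curve is symplectic, complex and pluriclosed, but its underlying smooth manifold has no generalized K\"ahler structure.

\end{document}
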